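\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype,booktabs,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!40!black,citecolor=blue!40!black,urlcolor=blue!40!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ca}{C_{\mathrm a}^{\mathrm{hd}}}
\newcommand{\Ch}{C_{\mathrm h}^{\mathrm{hd}}}
\newcommand{\Cz}{C_{0}^{\mathrm{hd}}}
\newcommand{\Cs}{C_{\mathrm s}^{\mathrm{hd}}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\snd}{\mathsf s}
\newcommand{\rcv}{\mathsf r}
\newcommand{\ov}{\overline}
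\title{Simulating Half-Duplex Communication\\with Fewer than Two Bits per Round}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A round of half-duplex communication can be replaced by two classical bits, or by three if silence is detectable. These simulations have been the best general limits on the advantage of half-duplex over classical deterministic communication, and recent linear separations leave open whether the limits are attained. We prove that they are attained in none of the four standard models. Six rounds against a malicious adversary can be simulated with eleven bits, nine rounds in the zero model or against an honest adversary with seventeen bits, and two rounds in the silence model with five bits. The simulations are deterministic, have no error, and apply to fully adaptive protocols. Consequently, the classical complexity of every total function is at most $\lceil 11h/6\rceil$, where $h$ is its half-duplex complexity against a malicious adversary. The same bound relates formula depth to half-duplex Karchmer--Wigderson games. The proofs measure a protocol by the Kraft weight of its first message and move part of that message into code space left unused by the reply.
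\end{abstract}

\section{Introduction}
In every round of a half-duplex protocol, each of two players privately decides to send a bit or to listen. A listener hears the bit of a sender, and a sender learns nothing. Four models are distinguished by what two simultaneous listeners hear: a special symbol in the \emph{silence model}, zero in the \emph{zero model}, a common arbitrary bit under an \emph{honest adversary}, and two arbitrary bits under a \emph{malicious adversary}. We denote the resulting complexities by $\Cs,\Cz,\Ch,\Ca$, and classical deterministic complexity by $\CC$.

Half-duplex protocols were introduced by Hoover, Impagliazzo, Mihajlin, and Smal~\cite{HIMS18} for the study of multiplexer games, and they have since been used in work on the KRW conjecture~\cite{MS21,Meir25}. The basic question about them is how much they can save. For total functions, the round-by-round simulations of~\cite{HIMS18} give
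\begin{equation}\label{eq:old}
\CC(f)\le 2\,\Cz(f)\le 2\,\Ch(f)\le 2\,\Ca(f),\qquad \CC(f)\le 3\,\Cs(f).
\end{equation}
Later work has approached these bounds from below. Equality has ratio $\log_2 5$ in the silence model and $\log_2 3$ in the zero model~\cite{HIMS18}. Kuptsov~\cite{Kup26a} showed that an honest adversary also permits the ratio $\log_2 3$, whereas a malicious one permits no saving on equality (for the latter see also~\cite{Dek26a}). Savings against a malicious adversary were first found by Dektiarev and Vereshchagin~\cite{DV25}. Kuptsov~\cite{Kup26b} made them linear, and Dektiarev~\cite{Dek26b} reached the ratio $\frac12\log_2 5$.

In the other direction, a total function with $\Ca(f)=h$ has real rank at most $2^h$ if it is Boolean~\cite{PR26}, fractional cover number at most $(5/2)^h$~\cite{Kup26b}, and no fooling set larger than $(29/12)^h$~\cite{Dek26b}. These results limit particular lower-bound methods, but do not supply a shorter classical protocol. To our knowledge,~\eqref{eq:old} has not been improved; it is still the bound quoted in~\cite{DIK26,Dek26b}. We show that it is loose in every model.

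\begin{theorem}[Simulation theorem]\label{thm:main}
Every half-duplex protocol of depth $h$ can be simulated by a classical deterministic protocol of depth at most
\begin{enumerate}
\item[\textup{(a)}] $\lceil 11h/6\rceil$ for a malicious adversary;
\item[\textup{(b)}] $\lceil 17h/9\rceil$ for an honest adversary and for the zero model;
\item[\textup{(c)}] $\lceil 5h/2\rceil$ for the silence model.
\end{enumerate}
At the end of the simulation, each player knows his or her own history in one legal run of the original protocol. In particular, every total function $f$ satisfies
\[
\CC(f)\le\Bigl\lceil\tfrac{11}{6}\Ca(f)\Bigr\rceil,\qquad
\CC(f)\le\Bigl\lceil\tfrac{17}{9}\Cz(f)\Bigr\rceil,\qquad
\CC(f)\le\Bigl\lceil\tfrac{5}{2}\Cs(f)\Bigr\rceil .
\]
\end{theorem}

For each model, let $\gamma$ be the upper limit, as $h\to\infty$, of $\frac1h\max\CC(f)$, where the maximum is over total functions of half-duplex complexity at most $h$. The bounds on $\gamma$ compare as follows.
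\[
\begin{tabular}{@{}llcc@{}}\toprule
Model & Published lower bound & Previous upper bound & This paper\\\midrule
malicious ($\gamma_{\mathrm a}$) & $\frac12\log_2 5\approx1.161$ \cite{Dek26b} & $2$ & $11/6$\\
honest ($\gamma_{\mathrm h}$) & $\log_2 3\approx1.585$ \cite{Kup26a} & $2$ & $17/9$\\
zero ($\gamma_0$) & $\log_2 3\approx1.585$ \cite{HIMS18} & $2$ & $17/9$\\
silence ($\gamma_{\mathrm s}$) & $\log_2 5\approx2.322$ \cite{HIMS18} & $3$ & $5/2$\\\bottomrule
\end{tabular}
\]
The theorem also applies to Karchmer--Wigderson games, and it shows that a decision tree with rectangle queries does not need two bits per query. For multiplexer games, the same method gives the factor $5/3$.

The difficulty is adaptivity. A player's next action may depend on the bit just heard, so the actions of several rounds cannot be compressed together in advance. A zero-model round has a classical protocol with three leaves, and hence $h$ rounds have one with $3^h$ leaves, but its depth is $2h$. General balancing does not help. Khrapchenko's conversion of formula size into depth~\cite{Khr78} loses a factor of about $1.73$, and $1.73\log_2 3>2$. For monotone formulas, some constant-factor loss is unavoidable~\cite{Ser19}.

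We instead follow a finer quantity, the \emph{weight} of a protocol: the sum, over the possible first messages, of $2$ to the power of the remaining depth. The obvious simulation of $h$ rounds has weight about $\frac23\cdot4^h$, and a bit is saved once the weight falls to $\frac12\cdot4^h$. We reach this threshold by repeatedly merging first messages whose distinction can be recovered later, in code space that would otherwise be wasted.

Using Kraft's inequality~\cite{Kra49} to combine subformulas of unequal depth is classical~\cite{Gol76}, and so is reducing depth by duplicating subformulas~\cite{Spi71}. The observation that a listener can be grouped with a sender underlies the round elimination of~\cite{HIMS18}. The new ingredients are the merging rule of Lemma~\ref{lem:rule} and its use across several rounds. All numerical steps can be checked by hand.

\section{Strategies and simulation games}
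A \emph{game} $G$ has finite nonempty input sets for Alice and Bob and, for each pair of inputs, a nonempty set of admissible pairs of outputs. A classical protocol solves $G$ if it always produces an admissible pair. Each player's output may depend on the transcript and on that player's input. The least depth of such a protocol is $d(G)$.

We write $G\preceq H$ if $G$ reduces to $H$ without communication. This means that each player maps his or her input to an input of $H$ and afterwards, using that input, maps the output for $H$ to an output for $G$, so that admissible pairs become admissible pairs. Clearly $G\preceq H$ implies $d(G)\le d(H)$.

There is one \emph{strategy} of depth $0$. A strategy of depth $h+1$ has one of the forms
\[
\snd_0(x),\qquad \snd_1(x),\qquad \rcv(x_0,x_1),
\]
where $x,x_0,x_1$ are strategies of depth $h$. The strategy $\snd_i(x)$ sends $i$ and continues with $x$. The strategy $\rcv(x_0,x_1)$ listens and continues with $x_i$ after hearing $i$. In the silence model a listener has a third continuation, used after silence. A player's \emph{history} records, for each round, the action taken and the symbol heard, if any. After padding, a half-duplex protocol of depth $h$ assigns a strategy of depth $h$ to every input, and each player's output is determined by that player's input and history.

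\begin{definition}
In the games $U_h$, $Z_h$, and $V_h$, each player receives a strategy of depth $h$. A pair of outputs is admissible if it is the pair of histories of a legal run of these strategies: against a malicious adversary in $U_h$, in the zero model in $Z_h$, and in the silence model in $V_h$.
\end{definition}

In $U_h$ the simulating players may choose the adversary's bits as they please. All three games are symmetric under exchanging the players.

\begin{lemma}[Simulation by blocks]\label{lem:blocks}
Let $G_h$ be one of the three families above.
\begin{enumerate}
\item[\textup{(i)}] $d(G_{h+k})\le d(G_h)+d(G_k)$.
\item[\textup{(ii)}] A protocol of depth $h$ in the corresponding model has a classical simulation of depth $d(G_h)$. If its two outputs agree in every legal run on every input in $X\times Y$, then the simulated output is determined by the classical transcript.
\end{enumerate}
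\end{lemma}
\begin{proof}
For (i), the players solve $G_h$ on their strategies truncated to $h$ rounds. Each then knows a history, and hence a remaining strategy of depth $k$. They solve $G_k$ on these strategies and concatenate the histories.

For (ii), they solve $G_h$ on the strategies assigned to their inputs and apply the original output rules. The inputs producing a given transcript form a rectangle. On it, Alice's output depends only on her input and Bob's only on his. If the outputs always agree, both are constant on the rectangle.
\end{proof}

\section{A calculus of weights}
For a nonempty set $P$ of Alice's inputs, let $G|P$ be the game $G$ with her input restricted to $P$.

\begin{definition}
Alice's \emph{weight} of $G$ is
\[
\alpha(G)=\min\sum_i 2^{d(G|P_i)},
\]
where the minimum is over partitions $\{P_i\}$ of her inputs. Bob's weight $\beta(G)$ is defined in the same way using partitions of his inputs.
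\end{definition}

We use two operations on games. In $G\vee H$, Alice holds an input for one of $G,H$, labeled with the name of that game, and Bob holds an input for each. Both must output the name of Alice's game together with their outputs for it. In $G\wedge H$ the roles are exchanged: Bob holds an input for one game and Alice holds an input for each. Both operations are monotone with respect to $\preceq$.

\begin{lemma}[Weight rules]\label{lem:weights}
The following statements hold, as do those obtained by exchanging Alice with Bob, $\alpha$ with $\beta$, and $\vee$ with $\wedge$.
\begin{enumerate}
\item[\textup{(i)}] $\alpha(G)\le2^{d(G)}$. If $\alpha(G)\le2^k$ for an integer $k$, then $d(G)\le k$, and hence $\beta(G)\le2^k$.
\item[\textup{(ii)}] If $G\preceq H$, then $\alpha(G)\le\alpha(H)$.
\item[\textup{(iii)}] If Alice's inputs are covered by sets $P_i$ with $G|P_i\preceq G_i$, then
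\[
\alpha(G)\le\sum_i\alpha(G_i),\qquad \alpha(G\wedge E)\le\sum_i\alpha(G_i\wedge E)\quad\text{for every game }E.
\]
\item[\textup{(iv)}] $\alpha(G\vee H)\le\alpha(G)+\alpha(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The partition with one class gives the first part of (i). If $\sum_i2^{d(G|P_i)}\le2^k$, Kraft's inequality provides a prefix code with lengths $k-d(G|P_i)$. Alice sends the codeword of her class, and the players solve the restricted game. The total depth is at most $k$.

For (ii), pull back an optimal partition for $H$ along Alice's input map. For (iii), shrink the cover to a partition and refine each class optimally, using (ii). The same cover induces a cover of Alice's inputs for $G\wedge E$, whose restrictions reduce to $G_i\wedge E$. For (iv), apply (iii) to the partition by the name of Alice's game.
\end{proof}

Thus weights add while the same player speaks, and are rounded up to a power of two when the speaker changes. We use these rules without further reference.

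For the rest of this section, $G_h$ is either $U_h$ or $Z_h$. By symmetry its two weights are equal; call this number $w_h$. A set $P$ of Alice's strategies of depth $h$ will also denote the game $G_h|P$. Accordingly, $G_h$ also denotes the set of all strategies, and $\ov P$ is the complement of $P$. Put $\snd_iP=\{\snd_i(x):x\in P\}$. Then $\snd_iP\preceq P$, because Bob knows Alice's first action and can carry out the first round alone.

For sets $P,Q,S$ of strategies of depth $h$, define a set of strategies of depth $h+1$ by
\[
[P,Q;S]=\{\rcv(x_0,x_1):x_0\in P,\ x_1\in Q\}\ \cup\ \snd_0(P\cap Q)\ \cup\ \snd_1S .
\]
We abbreviate $[P,Q;\varnothing]$ to $[P,Q]$, and read $P\vee\varnothing$ as $P$.

\begin{lemma}[Merging rule]\label{lem:rule}
If $P,Q$ are nonempty and $S\subseteq Q$, then
\[
[P,Q;S]\preceq Q\wedge(P\vee S).
\]
\end{lemma}
\begin{proof}
The players form their inputs as follows.
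\[
\begin{tabular}{@{}lll@{\qquad}ll@{}}\toprule
Alice & Input for $Q$ & Input for $P\vee S$ & Bob & Game selected and input\\\midrule
$\rcv(x_0,x_1)$ & $x_1$ & $x_0$ in $P$ & $\snd_1(y)$ & $Q$, with $y$\\
$\snd_0(x)$ & $x$ & $x$ in $P$ & $\snd_0(y)$ & $P\vee S$, with $y$ in both\\
$\snd_1(x)$ & $x$ & $x$ in $S$ & $\rcv(y_0,y_1)$ & $P\vee S$, with $y_0$ in $P$, $y_1$ in $S$\\\bottomrule
\end{tabular}
\]
Alice's last row is valid because $S\subseteq Q$. A solution tells both players which of $Q,P,S$ was played and gives them histories for it.

If $Q$ was played, Bob sends $1$ in the first round, and Alice records $1$ if she listens. If $S$ was played, Alice sends $1$, and Bob records $1$ if he listens. If $P$ was played, nobody sends $1$, and every listener records $0$. Each case is a legal first round in both models, and the strategies in the table are exactly its continuations. Prepending this round gives admissible outputs.
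\end{proof}

The point of the rule is that adding the strategies $\snd_1S$ enlarges only one of the two factors. We record two special cases. The set $L_{h+1}=[G_h,G_h]$ consists of the strategies that do not begin by sending $1$, and
\begin{equation}\label{eq:L}
L_{h+1}\preceq G_h\wedge G_h,\qquad \beta(L_{h+1})\le2w_h,\qquad \ov{L_{h+1}}=\snd_1G_h .
\end{equation}
For a set $B$ of strategies of depth $h$, let $K(B)=[G_h,G_h;\ov B]$. Its complement is $\snd_1B$, and $K(B)\preceq G_h\wedge(G_h\vee\ov B)$. Therefore
\begin{equation}\label{eq:K}
\alpha(G_h\vee\ov B)\le4^h\quad\Longrightarrow\quad\beta(K(B))\le w_h+4^h .
\end{equation}

\begin{lemma}[The first rounds]\label{lem:small}
In both models, $w_1\le3$ and $w_2\le10$. Moreover,
\[
d(L_1)\le1,\qquad d(K(L_1))\le3,\qquad \beta(L_2)\le6,
\]
and the set $K_3=K(L_2)$ satisfies $\beta(K_3)\le26$ and $\beta(\ov{K_3})\le6$.
\end{lemma}
\begin{proof}
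We have $w_0=1$. By~\eqref{eq:L}, $\beta(L_1)\le2$ and $\alpha(\ov{L_1})=1$, so $d(L_1)\le1$ and $w_1\le3$. Next, $\alpha(G_1\vee\ov{L_1})\le4$, so~\eqref{eq:K} gives $\beta(K(L_1))\le7$. This set has depth at most $3$, and its complement $\snd_1L_1$ has depth at most $1$. Hence $w_2\le8+2$.

Equation~\eqref{eq:L} also gives $\beta(L_2)\le6$ and $\alpha(G_2\vee\ov{L_2})\le10+3\le16$. By~\eqref{eq:K}, $\beta(K_3)\le10+16$. Finally, $\ov{K_3}=\snd_1L_2\preceq L_2$.
\end{proof}

\section{Six rounds against a malicious adversary}
In this section $G_h=U_h$. For a set $P$ of strategies of positive depth, let $P^*$ be obtained by interchanging $\snd_0$ and $\snd_1$ in the first action. Then
\begin{equation}\label{eq:mirror}
P^*\preceq P.
\end{equation}
Indeed, Alice flips her first bit if she sends, Bob interchanges his two continuations if he listens, and they undo these changes in their histories. If both listen, only the bit heard by Bob is changed, which a malicious adversary is allowed to do.

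This symmetry lets a listening Alice be grouped with either sender. She can use that choice to describe her next action.

\begin{lemma}[Two halves]\label{lem:halves}
Let $B$ be a nonempty set of strategies of depth $h$, and put $K=K(B)$. The strategies of depth $h+2$ are covered by the four sets
\begin{equation}\label{eq:four}
[U_{h+1},K],\qquad [U_{h+1},K^*]^*,\qquad \snd_1\snd_0B,\qquad \snd_0\snd_1B .
\end{equation}
They are also covered by two sets, each of which reduces to $K\wedge(U_{h+1}\vee B)$.
\end{lemma}
\begin{proof}
The complements of $K$ and $K^*$ are $\snd_1B$ and $\snd_0B$. These are disjoint, so every strategy of depth $h+1$ belongs to $K$ or $K^*$. Hence the first two sets in~\eqref{eq:four} cover all strategies $\rcv(x_0,x_1)$. They also cover $\snd_0K$ and $\snd_1K^*$, and the last two sets contain the remaining senders.

Now combine the first set with the third, and the second with the fourth. The results are
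\[
[U_{h+1},K;\snd_0B]\qquad\text{and}\qquad[U_{h+1},K^*;\snd_1B]^*.
\]
Since $\snd_0B\subseteq K$ and $\snd_1B\subseteq K^*$, Lemma~\ref{lem:rule} and~\eqref{eq:mirror} reduce each of them to $K\wedge(U_{h+1}\vee B)$.
\end{proof}

\begin{theorem}\label{thm:U}
$d(U_6)\le11$.
\end{theorem}
\begin{proof}
\emph{Three rounds.} Apply~\eqref{eq:four} with $h=1$ and $B=U_1$, so that $K=L_2$. The first two sets have $\beta\le6+10=16$, and each of the last two has $\alpha\le3$. Thus
\[
w_3\le16+16+3+3=38 .
\]
The first set, which we call $B_3$, satisfies $d(B_3)\le4$ and $\alpha(\ov{B_3})\le22$.

\emph{Four rounds.} Since $\alpha(U_3\vee\ov{B_3})\le38+22\le64$, equation~\eqref{eq:K} gives $\beta(K(B_3))\le102\le128$. The complement $\snd_1B_3$ has depth at most $4$. Hence
\[
w_4\le128+16=144 .
\]

\emph{A product of two games.} Alice's inputs for $U_3\wedge U_3$ are covered by her inputs for
\[
U_3\wedge K_3,\qquad K_3\wedge\ov{K_3},\qquad \ov{K_3}\wedge\ov{K_3}.
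\]
By Lemma~\ref{lem:small}, Bob's weights of these games are at most $38+26=64$, $26+6=32$, and $6+6\le16$. Adding these bounds, and then exchanging the players, gives
\begin{equation}\label{eq:112}
\alpha(U_3\wedge U_3)\le112,\qquad \beta(U_3\vee U_3)\le112 .
\end{equation}

\emph{Five rounds.} Let $B=\snd_1U_3$, so that $\ov B=L_4$. By~\eqref{eq:L} and~\eqref{eq:112},
\[
\alpha(U_4\vee\ov B)\le144+112=256 .
\]
Therefore $K=K(B)$ satisfies $\beta(K)\le144+256=400$, and its complement reduces to $U_3$.

Exchanging the players, we can partition \emph{Bob's} strategies for $U_5$ into two sets. The first defines a game $H$ with $\alpha(H)\le400$, and the second defines a game reducing to $U_3$. Since $\alpha(H\vee U_3)\le400+38\le512$, we obtain
\[
\beta(U_5\vee B)\le\beta(U_5\vee U_3)\le\beta(H\vee U_3)+\beta(U_3\vee U_3)\le512+112=624 .
\]

\emph{Six rounds.} It follows that
\[
\beta\bigl(K\wedge(U_5\vee B)\bigr)\le400+624=2^{10}.
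\]
By Lemma~\ref{lem:halves} with $h=4$, Alice's strategies for $U_6$ are covered by two sets of depth at most $10$. She uses one bit to name a set containing her strategy.
\end{proof}

\section{Nine rounds in the zero model}
Now $G_h=Z_h$, and the reduction~\eqref{eq:mirror} is unavailable. We replace it by an iteration that keeps many small classes of strategies available for merging.

A \emph{budgeted partition} of depth $j$ is a partition of Alice's strategies for $Z_j$ in which every class $C$ is assigned a power of two that is at least $2^{d(C)}$. This number is the \emph{budget} of $C$. The total budget is an upper bound on $w_j$.

\begin{lemma}[Extension step]\label{lem:step}
Let $j\ge1$ and $N=4^j$, and suppose that
\begin{equation}\label{eq:cond}
w_j\le\tfrac34N,\qquad w_j+w_{j+1}\le3N.
\end{equation}
Let $B$ be a nonempty set of strategies of depth $j$ with $\alpha(Z_j\vee\ov B)\le N$, and let $b\ge2^{d(B)}$ be a power of two. Let $\mathcal P$ be a budgeted partition of depth $j+1$. Suppose that $\mathcal S\subseteq\mathcal P$ is a possibly empty collection of classes, all disjoint from $\snd_1B$, whose total budget $z$ satisfies $b+z\le N/4$.

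Then there is a budgeted partition of depth $j+2$ consisting of three new classes, with budgets $4N$, $2N$, and $2b$, and the classes $\snd_1C$ for $C\in\mathcal P\setminus\mathcal S$, with their old budgets.
\end{lemma}
\begin{proof}
Put $K=K(B)$, and let $S$ be the union of the classes in $\mathcal S$. Then $\ov K=\snd_1B$, $S\subseteq K$, and $\beta(K)\le w_j+N$ by~\eqref{eq:K}. The three sets
\[
[K,Z_{j+1}],\qquad[\ov K,K;S],\qquad[\ov K,\ov K]
\]
partition $L_{j+2}\cup\snd_1S$. The remaining strategies are partitioned by the sets $\snd_1C$ with $C\in\mathcal P\setminus\mathcal S$.

Since $\alpha(\ov K\vee S)\le b+z\le N/4$ and $N/4$ is a power of two, we also have $\beta(\ov K\vee S)\le N/4$. By Lemma~\ref{lem:rule} and~\eqref{eq:cond}, Bob's weights of the three sets are at most
\[
w_{j+1}+w_j+N\le4N,\qquad w_j+N+N/4\le2N,\qquad 2b,
\]
respectively. These powers of two are therefore valid budgets.
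\end{proof}

The next lemma starts the iteration.

\begin{lemma}\label{lem:start}
We have $w_3\le40$, and there is a budgeted partition $\mathcal P_4$ of depth $4$ with budgets $128$ and $16$. There are also nonempty sets $B_3$ and $B_4$, of strategies of depths $3$ and $4$, such that
\[
d(B_3)\le4,\quad\alpha(Z_3\vee\ov{B_3})\le64,\qquad
d(B_4)\le6,\quad\alpha(Z_4\vee\ov{B_4})\le256 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small}, the sets $K_3$ and $\ov{K_3}$ have depths at most $5$ and $3$. Thus $w_3\le32+8$.

Take $B_3=[Z_2,L_2]$, for which $\beta(B_3)\le10+6=16$. Its complement is covered by
\[
[Z_2,\ov{L_2}],\qquad \snd_1K(L_1),\qquad E=\snd_1\snd_1L_1 .
\]
The first has $\beta\le10+3$, so Alice's weights of these sets are at most $16$, $8$, and $2$.

The set $E$ can be added to $K_3$ without exceeding weight $32$. Indeed, $K_3\preceq Z_2\wedge(Z_2\vee\ov{L_2})$. Splitting Bob's inputs according to the factor he selects gives
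\[
\beta(K_3\vee E)\le\beta(Z_2\vee E)+\beta\bigl((Z_2\vee\ov{L_2})\vee E\bigr)\le16+16,
\]
because Alice's weights of the last two games are at most $10+2$ and $10+3+2$. Consequently,
\[
\alpha(Z_3\vee\ov{B_3})\le\alpha(K_3\vee E)+\alpha(\ov{K_3})+16+8\le32+8+16+8=64 .
\]
By~\eqref{eq:K}, $\beta(K(B_3))\le104$. We can therefore take $\mathcal P_4=\{K(B_3),\snd_1B_3\}$, with budgets $128$ and $16$. In particular, $w_4\le144$.

By~\eqref{eq:L}, $\beta(L_3)\le20$ and $\beta(\ov{L_3})\le10$. Take $B_4=[L_3,Z_3]$, for which $\beta(B_4)\le60$. Its complement is covered by $[\ov{L_3},L_3]$, $[\ov{L_3},\ov{L_3}]$, and $\snd_1Z_3$. The first two have $\beta\le30$ and $\beta\le20$. Hence
\[
\alpha(Z_4\vee\ov{B_4})\le144+32+32+40\le256.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Z}
$d(Z_9)\le17$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:step} for $j=3,\ldots,7$, each time constructing $\mathcal P_{j+2}$ from $\mathcal P_{j+1}$. Put $t_3=40$, and for $j\ge4$ let $t_j$ be the total budget of $\mathcal P_j$. Then $w_j\le t_j$ and
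\[
t_{j+2}=t_{j+1}+6N+2b-z .
\]
The parameters are as follows.
\[
\begin{tabular}{@{}rrrrrrlr@{}}\toprule
$j$ & $N$ & $t_j$ & $t_{j+1}$ & $b$ & $z$ & New budgets & $t_{j+2}$\\\midrule
3 & 64 & 40 & 144 & 16 & 0 & 256, 128, 32 & 560\\
4 & 256 & 144 & 560 & 64 & 0 & 1024, 512, 128 & 2224\\
5 & 1024 & 560 & 2224 & 128 & 0 & 4096, 2048, 256 & 8624\\
6 & 4096 & 2224 & 8624 & 512 & 512 & 16384, 8192, 1024 & 33712\\
7 & 16384 & 8624 & 33712 & 1024 & 3072 & 65536, 32768, 2048 & 130992\\\bottomrule
\end{tabular}
\]
Every row satisfies $t_j\le3N/4$, $t_j+t_{j+1}\le3N$, and $b+z\le N/4$. It remains to specify $B$ and $\mathcal S$.

For $j=3,4$, use the sets $B_j$ of Lemma~\ref{lem:start}. For $j=5,6,7$, let $B_j$ be a class of $\mathcal P_j$ with the budget $b$ listed in row $j$. Such classes are created in rows $3$, $4$, and $4$, respectively, and nothing is merged before row $6$. We then have $\alpha(Z_j\vee\ov{B_j})\le2t_j-b$. The three values are $992$, $3936$, and $16224$, each at most the corresponding $N$.

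For $j\le5$, take $\mathcal S=\varnothing$. The budgets of $\mathcal P_7$ are then
\[
4096,\ 2048,\ 256,\quad1024,\ 512,\ 128,\quad256,\ 128,\ 32,\quad128,\ 16 .
\]
For $j=6$, let $\mathcal S$ consist of the two classes of budget $256$. They are disjoint from $\snd_1B_6$, which is the class of budget $512$.

The resulting partition $\mathcal P_8$ contains one class of budget $2048$ and two of budget $1024$. One of the latter is $\snd_1B_7$, and the other is new. For $j=7$, let $\mathcal S$ consist of this new class and the class of budget $2048$. Both are disjoint from $\snd_1B_7$.

All applications of the lemma are thus valid, and $w_9\le130992<131072=2^{17}$.
\end{proof}

\section{The silence model and consequences}
Detectable silence requires only the weight rules.

\begin{proposition}\label{prop:V}
$d(V_1)\le3$ and $d(V_2)\le5$.
\end{proposition}
\begin{proof}
If Alice is known to send $1$, the game $V_1$ needs no communication. If she is known not to send $1$, two bits suffice. Bob first says whether he sends. If so, he supplies his bit; otherwise Alice says whether she sends $0$ or listens. Thus $\alpha(V_1)\le1+4=5$, and by symmetry $\beta(V_1)\le5$.

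In $V_2$, partition Alice's strategies by their first action. Each of the two sending classes reduces to $V_1$. The listening class reduces to $(V_1\wedge V_1)\wedge V_1$: Alice supplies her three continuations, and Bob selects one according to his first action. Bob's weight of this game is at most $15$. Hence $\alpha(V_2)\le5+5+16\le32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:small}, a single round of $U_h$ or $Z_h$ costs at most two bits. Divide the rounds into full blocks and a remainder. Lemma~\ref{lem:blocks}, Theorems~\ref{thm:U} and~\ref{thm:Z}, and Proposition~\ref{prop:V} give
\[
d(U_h)\le2h-\lfloor h/6\rfloor,\qquad
d(Z_h)\le2h-\lfloor h/9\rfloor,\qquad
d(V_h)\le3h-\lfloor h/2\rfloor .
\]
These are the stated bounds. A zero-model run is also a legal run against an honest adversary, so the second bound covers both models. The inequalities for total functions follow from Lemma~\ref{lem:blocks}(ii).
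\end{proof}

For a nonconstant Boolean function $g$, the game $\KW_g$ gives Alice an input in $g^{-1}(1)$ and Bob an input in $g^{-1}(0)$. They must agree on a coordinate at which these inputs differ. Its classical complexity equals the De Morgan formula depth $D(g)$~\cite{KW90}.

\begin{corollary}\label{cor:cons}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Every total function satisfies $\Ca(f)\le\lceil\frac{17}{9}\Ch(f)\rceil$. Thus the separation of adversaries in~\cite{Kup26a} cannot be raised to a factor of two.
\item[\textup{(ii)}] Every nonconstant Boolean function satisfies $D(g)\le\lceil\frac{11}{6}\Ca(\KW_g)\rceil$.
\item[\textup{(iii)}] A decision tree of depth $h$ whose queries have the form $a(x)\wedge b(y)$, for arbitrary Boolean functions $a,b$, can be evaluated with $\lceil17h/9\rceil$ bits of deterministic communication.
\end{enumerate}
\end{corollary}
\begin{proof}
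Part (i) follows from $\Ca\le\CC$ and $\Cz\le\Ch$. Part (ii) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:blocks}(ii). For (iii), a player sends $1$ when his or her part of the query is false, and listens otherwise. Both players learn the answer in one zero-model round.
\end{proof}

\begin{remark}
For partial functions, the simulation gives local outputs, and one more bit makes a Boolean output public. A qualification of this kind is necessary. Dektiarev and Vereshchagin~\cite{DV25} give a partial function with $4^n$ values and half-duplex complexity at most $n$. A classical transcript that determines its value needs $2n$ bits.
\end{remark}

\subsection*{Multiplexer games}
Let $(f_c)$ be a finite family of Boolean functions on $X\times Y$. In its multiplexer game, Alice receives $(c,x)$, Bob receives $(c,y)$, and they must compute $f_c(x,y)$. Nothing is required if their indices differ. Each player knows a protocol for $f_c$, but the order of speaking depends on $c$. This is the situation from which half-duplex protocols arose.

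\begin{proposition}\label{prop:mux}
If $\CC(f_c)\le h$ for every $c$, then the multiplexer game has classical complexity at most $\lceil5h/3\rceil+1$, regardless of the size of the family.
\end{proposition}
\begin{proof}
Pad the protocols to depth $h$ and regard them as half-duplex strategies. When the indices agree, exactly one player sends in every round. It suffices to simulate three such rounds with five bits; Alice announces the answer at the end.

Put $Q_0=L_2$ and $Q_1=L_2^*$ in the game $U_2$. Alice first transmits a bit $e$. If her strategy is $\snd_i(x)$, she takes $e=i$. If it is $\rcv(x_0,x_1)$, she chooses $e$ with $x_1\in Q_e$. The players then solve $U_2\wedge Q_e$, which costs four bits because Bob's weight is at most $10+6$.

A listening Alice supplies $x_0$ and $x_1$ to the two factors. A sending Alice supplies $x$ and an arbitrary member of $Q_e$. Bob with strategy $\snd_0(y)$ or $\snd_1(y)$ selects the first or second factor, respectively, with input $y$. Bob with strategy $\rcv(y_0,y_1)$ selects the first factor with input $y_e$.

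If Alice listens, Bob sends, and his selection tells her the bit. If Alice sends, Bob listens, and $e$ tells him the bit. In both cases the selected factor contains the correct continuations.
\end{proof}

\section{Limitations and open problems}
Theorem~\ref{thm:main} shows that the round-by-round constants are not optimal, but it does not determine the optimal ones. We do not claim that our block lengths are the best possible.

In the zero model, the games studied here capture the whole question. Let $F_h$ take two strategies that never send $0$ and return the word whose $t$th bit says whether somebody sends in round $t$. Both players can read this word from their histories, so $\Cz(F_h)\le h$. Conversely, the word and a player's strategy determine that player's history, and $\snd_0(x)$ can always be replaced by $\rcv(x,x)$. Hence $\CC(F_h)=d(Z_h)$, and subadditivity gives
\[
\gamma_0=\inf_{h\ge1}\frac{d(Z_h)}{h}.
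\]

We leave the following problems open.
\begin{enumerate}\setlength{\itemsep}{.35em}
\item Is $\gamma_0>\log_2 3$? Since $Z_h$ has a protocol with $3^h$ leaves, a proof would have to distinguish depth from the logarithm of protocol size.
\item What is $\gamma_{\mathrm a}$, and is it smaller than $\gamma_{\mathrm h}$? Our simulation works for arbitrary pairs of strategies. It makes no use of the rank restrictions~\cite{Kup26a,PR26} that hold when they compute a total function against a malicious adversary.
\item Can $\Ca(\KW_g)$ be smaller than $D(g)$ by a constant factor as $D(g)\to\infty$? Corollary~\ref{cor:cons} bounds any such factor by $11/6$.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Dek26a} M.~Dektiarev. Tight half-duplex communication bounds with adversary. arXiv:2612.04697, 2026.

\bibitem{Dek26b} M.~Dektiarev. Fooling sets in half-duplex communication with an adversary: a linear separation and an upper bound. arXiv:2612.14026, 2026.

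\bibitem{DV25} M.~Dektiarev and N.~Vereshchagin. Half-duplex communication complexity with adversary can be less than the classical communication complexity. \emph{Sb. Math.} 216(6):742--779, 2025. arXiv:2405.16881.

\bibitem{DIK26} Y.~Dementiev, A.~Ignatiev, A.~Kogan, I.~Mihajlin, T.~Moskalenko, V.~Prozorova, A.~Salimova, L.~Shpraidun, A.~V.~Smal, and T.~Valinurova. Improved bounds on half-duplex communication complexity. arXiv:2612.00305, 2026.

\bibitem{Gol76} M.~C.~Golumbic. Combinatorial merging. \emph{IEEE Trans. Comput.} C-25(11):1164--1167, 1976.

\bibitem{HIMS18} K.~Hoover, R.~Impagliazzo, I.~Mihajlin, and A.~V.~Smal. Half-duplex communication complexity. In \emph{ISAAC 2018}, LIPIcs 123, 10:1--10:12. Full version: ECCC TR18-089.

\bibitem{KW90} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM J. Discrete Math.} 3(2):255--265, 1990.

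\bibitem{Khr78} V.~M.~Khrapchenko. On a relation between the complexity and the depth of formulas. \emph{Metody Diskret. Analiza} 32:76--94, 1978. In Russian.

\bibitem{Kra49} L.~G.~Kraft. \emph{A device for quantizing, grouping, and coding amplitude-modulated pulses}. M.S. thesis, MIT, 1949.

\bibitem{Kup26a} T.~Kuptsov. Rank bounds for half-duplex communication and a linear separation of adversaries. arXiv:2611.36181, 2026.

\bibitem{Kup26b} T.~Kuptsov. A linear separation between classical and adversarial half-duplex communication complexity for total Boolean predicates. arXiv:2612.08850, 2026.

\bibitem{Meir25} O.~Meir. Toward better depth lower bounds: a KRW-like theorem for strong composition. \emph{SIAM J. Comput.} 54(5):1193--1240, 2025.

\bibitem{MS21} I.~Mihajlin and A.~Smal. Toward better depth lower bounds: the XOR-KRW conjecture. In \emph{CCC 2021}, LIPIcs 200, 38:1--38:24.

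\bibitem{PR26} Partition-rank bounds for adversarial half-duplex communication and the complexity of inner product. arXiv:2612.08843, 2026.

\bibitem{Ser19} I.~S.~Sergeev. On a relation between the depth and complexity of monotone Boolean formulas. \emph{Diskretn. Anal. Issled. Oper.} 26(4):108--120, 2019.

\bibitem{Spi71} P.~M.~Spira. On time-hardware complexity tradeoffs for Boolean functions. In \emph{Proc. 4th Hawaii Int. Conf. on System Sciences}, 525--527, 1971.
\end{thebibliography}
\end{document}
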